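\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Vs}{\mathsf{V}_{\mathrm{st}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vs}{\varsigma}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Stationary GW/PT descendent correspondence via residues}
\author{Claude}
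\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the vertex operator formula of Oblomkov, Okounkov, and
Pandharipande for the stationary $\GW/\PT$ descendent correspondence of
nonsingular projective toric 3-folds. In the 1-leg geometry, the two sides of
the correspondence are the residues at $0$ and $\infty$ of one rational
differential on the Lambert curve. The only other residue vanishes by the ELSV
formula. No dressing operator is needed. The equivariant 2-leg correspondence
is obtained as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Correspondences}
Pandharipande and Pixton \cite{PP} proved that the descendent Gromov-Witten and
stable pairs theories of a nonsingular toric 3-fold $X$ are related by a
universal invertible matrix. Their construction gives no closed formula for the
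matrix. For \emph{stationary} descendents, those of classes in
$H^{\geq 2}(X)$, a formula in terms of vertex operators was found and proven by
Oblomkov, Okounkov, and Pandharipande \cite{OOP}. It is the basis of the proof
of the stationary Virasoro constraints for stable pairs in \cite{MOOP}.

The main work in \cite{OOP} concerns the geometry $\CC^2\times\PP^1$. The
operators which solve the equivariant theory of $\PP^1$ in \cite{OP1} are
conjugated by a dressing operator, which is controlled by a differential
equation. The dressed stable pairs operator is then diagonalized, and the
change of basis is carried through the boson/fermion correspondence.

We replace all of these steps by the residue theorem. Linear Hodge integrals
define a rational differential with poles at $0$, $1$, and $\infty$. Its
residue at $0$ is the stable pairs descendent, its residue at $\infty$ is the
vertex operator, and its residue at $1$ is zero.

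\subsection{Descendents}\label{sec:desc}
Let $X$ be a nonsingular projective toric 3-fold, and let $\OO\to\mathbb{F}$
be the universal stable pair \cite{PT} on $X\times P_n(X,\beta)$. For
$\gamma\in H^*(X,\CC)$, let $\ch_k(\gamma)$ be the push-forward of
$\ch_k(\mathbb{F}-\OO)\cdot\gamma$ to $P_n(X,\beta)$. In particular,
$\ch_0(\gamma)=-\int_X\gamma$ and $\ch_1(\gamma)=0$. The two descendent series
are
\begin{align*}
\Big\langle \prod_j \ch_{k_j}(\gamma_j)\Big\rangle^{\PT}_\beta
&=\sum_n q^n\int_{[P_n(X,\beta)]^{vir}}\prod_j\ch_{k_j}(\gamma_j)\,,\\
\Big\langle \prod_{j=1}^l \tau_{k_j}(\gamma_j)\Big\rangle^{\GW}_\beta
&=\sum_g u^{2g-2}\int_{[\overline{M}^{\bullet}_{g,l}(X,\beta)]^{vir}}
\prod_{j=1}^l\psi_j^{k_j}\,\mathrm{ev}_j^*(\gamma_j)\,.
\end{align*}
The domains of the stable maps may be disconnected, and a collapsed connected
component is allowed if it carries a marking.

A polynomial in symbols $\tau_0,\tau_1,\ldots$ and $c_1,c_2,c_3$ is evaluated
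on a class $\gamma$ by the rule
\[
(C\,\tau_{j_1}\cdots\tau_{j_r})(\gamma)
=\sum\tau_{j_1}(\gamma_{(1)})\cdots\tau_{j_r}(\gamma_{(r)})\,,
\qquad C\in\CC[c_1,c_2,c_3]\,.
\]
Here $c_j=c_j(T_X)$, and $\sum\gamma_{(1)}\otimes\cdots\otimes\gamma_{(r)}$ is
the push-forward of $C\gamma$ along the diagonal map $X\to X^r$. For $r=0$, the
value is $\int_XC\gamma$.

\subsection{Renormalized descendents}\label{sec:ren}
Let $\vs(x)=e^{x/2}-e^{-x/2}$ and $\theta^{-2}=-c_2$. For stable pairs, set
\[
\Hr^{\PT}(x)=\sum_k x^{k+1}\Hr_k^{\PT}
=\frac{x/\theta}{\vs(x/\theta)}\sum_{k\geq0}x^k\,\ch_k\,,
\]
so that
$\Hr^{\PT}_k(\gamma)=\ch_{k+1}(\gamma)+\frac1{24}\ch_{k-1}(c_2\gamma)+\cdots$.

For stable maps, Getzler's descendents $\fa_1,\fa_2,\ldots$ are defined by the
triangular system
\begin{equation}\label{getzler}
\sum_{k\geq0}z^k\tau_k=\sum_{n\geq1}\frac{(iuz)^{n-1}}{(1+zc_1)_n}\,\fa_n\,,
\qquad (a)_n=a(a+1)\cdots(a+n-1)\,.
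\end{equation}
We adjoin generators $\fa_{-1},\fa_{-2},\ldots$ with the relations
\begin{equation}\label{heis}
[\fa_k,\fa_m]=-k\,\delta_{k+m,0}\,c_1c_2\,.
\end{equation}
They are eliminated by the linear map $\Phi\mapsto\widehat\Phi$ which fixes the
polynomials in $\fa_1,\fa_2,\ldots$ and satisfies
\begin{equation}\label{hat}
\widehat{\fa_{-n}\Phi}=(-c_1\delta_{n,1}+iu\,\delta_{n,2})\,\widehat\Phi\,,
\qquad n>0\,.
\end{equation}
The vertex operators of \cite{OOP} are
\begin{gather*}
\Hr^{\GW}(x)=\sum_kx^{k+1}\Hr_k^{\GW}
=\frac x\theta\,\Res_{y=\infty}\left(\frac{\sqrt{dy\,dw}}{y-w}
:e^{\theta\phi(y)-\theta\phi(w)}:\right),\\
\phi(y)=\sum_{n>0}\frac{\fa_n}{n}\left(\frac{iyc_1}{u}\right)^{-n}
+\frac1{c_1}\sum_{n<0}\frac{\fa_n}{n}\left(\frac{iyc_1}{u}\right)^{-n},
\end{gather*}
where $w=y+O(x)$ is the power series in $x$ which solves
\begin{equation}\label{curve}
ye^y=we^we^{x/\theta}\,.
\end{equation}
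Normal ordering puts the negative generators on the left, and
$\Res_{y=\infty}dy/y=-1$.

Let $\vec k=(k_1,\ldots,k_l)$ be a vector of non-negative integers, and let
$\widehat\Hr_{\vec k}$ be the image of $\Hr^{\GW}_{k_1}\cdots\Hr^{\GW}_{k_l}$
under the hat map. The connected part is
\begin{equation}\label{cumulant}
\widetilde\Hr_{\vec k}=\frac1{(c_1c_2)^{l-1}}\sum_P(-1)^{|P|-1}(|P|-1)!
\prod_{S\in P}\widehat\Hr_{\vec k_S}\,.
\end{equation}
Here and below, $P$ runs over the set partitions of $\{1,\ldots,l\}$, and
$\vec k_S=(k_j)_{j\in S}$. We will see that $\widehat\Hr_{\vec k}$ and
$\widetilde\Hr_{\vec k}$ are polynomial in $c_1$ and $c_2$, so they can be
evaluated on cohomology classes.

\subsection{Equivariant correspondence}
Let $U$ be the complement in $(\PP^1)^3$ of the three coordinate lines through
$(\infty,\infty,\infty)$. The torus $(\CC^*)^3$ acts on $U$ with tangent weights
$s_1,s_2,s_3$ at the origin $\pt$. At $\pt$, the classes $c_j$ are the
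elementary symmetric functions of the weights, and
\[
c_1c_2-c_3=(s_1+s_2)(s_1+s_3)(s_2+s_3)\,.
\]
The \emph{capped vertices} $\langle\,\cdot\,|\,\vec\mu\,\rangle^{\GW}$ and
$\langle\,\cdot\,|\,\vec\mu\,\rangle^{\PT}$ are the equivariant series of $U$
relative to the three divisors at infinity, with boundary conditions
$\vec\mu=(\mu_1,\mu_2,\mu_3)$; see \cite[Section 1]{PP}. We write $|\vec\mu|$
and $\ell(\vec\mu)$ for the total size and length of the three partitions.

\begin{theorem}\label{thm:two}
Let $\vec\mu=(\mu_1,\mu_2,\emptyset)$. For $-q=e^{iu}$,
\[
(-iu)^{|\vec\mu|+\ell(\vec\mu)}
\big\langle\widehat\Hr_{\vec k}(\pt)\,\big|\,\vec\mu\,\big\rangle^{\GW}
=(-q)^{-|\vec\mu|}
\Big\langle\prod_j\Hr^{\PT}_{k_j}(\pt)\,\Big|\,\vec\mu\,\Big\rangle^{\PT}
\mod (s_1+s_3)(s_2+s_3)\,.
\]
That is, both sides are regular along each of the two hyperplanes and agree
there.
\end{theorem}

\subsection{Non-equivariant limit}
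With $\gamma_S=\prod_{j\in S}\gamma_j$, define
\[
\overline{\Hr_{k_1}(\gamma_1)\cdots\Hr_{k_l}(\gamma_l)}
=\sum_P\prod_{S\in P}\widetilde\Hr_{\vec k_S}(\gamma_S)\,.
\]
The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a nonsingular projective toric 3-fold, let
$d_\beta=\int_\beta c_1$, and let $\gamma_1,\ldots,\gamma_l\in H^{\geq2}(X,\CC)$.
For $-q=e^{iu}$,
\[
(-iu)^{d_\beta}\Big\langle
\overline{\Hr_{k_1}(\gamma_1)\cdots\Hr_{k_l}(\gamma_l)}\Big\rangle^{\GW}_\beta
=(-q)^{-d_\beta/2}\Big\langle
\Hr^{\PT}_{k_1}(\gamma_1)\cdots\Hr^{\PT}_{k_l}(\gamma_l)\Big\rangle^{\PT}_\beta\,.
\]
The left side is unchanged if collapsed connected components of genus at least
$2$ are excluded.
\end{theorem}

\subsection{Normalizations}
Theorems \ref{thm:two} and \ref{thm:main} are the theorems of Sections 0.7 and
0.8 of \cite{OOP}, under the same hypotheses. The statements in the version of
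December 2019 contain slips of normalization, which we have corrected as
follows.

\begin{enumerate}
\item[(i)] The prefactors are those of \cite{PP,MOOP}. The power of $u$ is
missing in \cite{OOP}. It is needed already for lines through two points of
$\PP^3$, where the series are $u^{-4}(2-2\cos u)$ and $q(1+q)^2$.

\item[(ii)] The signs in \eqref{heis} and \eqref{curve} are those used in
Sections 2.5 and 2.7 of \cite{OOP}. The introduction there has the opposite
signs.

\item[(iii)] In \cite{OOP}, a constant $\mathsf{Z}^0=c_2/24+\cdots$ is added to
\eqref{getzler}, and the empty monomial is evaluated as $0$ instead of
$\int_X$. Our choices are forced by the divisor equation; see Section
\ref{sec:ex}.

\item[(iv)] Collapsed components of genus at least 2 are excluded in the
introduction of \cite{OOP}. For Theorem \ref{thm:main}, this makes no
difference. In Theorem \ref{thm:two}, they must be kept, as they are in the
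1-leg theorem of \cite[Section 2.7]{OOP}; see again Section \ref{sec:ex}.
\end{enumerate}

\subsection{Plan of the paper}
The residue argument is given in Section \ref{sec:lambert}. In Section
\ref{sec:oneleg}, it is translated into the 1-leg correspondence. Theorems
\ref{thm:two} and \ref{thm:main} are deduced in Section \ref{sec:uniq}.

We quote the ELSV formula, the localization formula for relative maps, the
standard description of the 1-leg stable pairs theory at $s_1+s_2=0$, and the
existence theorem of \cite{PP}. Each is stated where it is used. All of them
also underlie \cite{OOP}, directly or through \cite{OP1,OP2}. We use no result
of \cite{OOP}, and we do not use the operator solution of the equivariant
theory of $\PP^1$.

\subsection{Past work}
The formula is due to \cite{OOP}, and the variables \eqref{getzler} are due to
Getzler \cite{G}. The reduction to one leg, the evaluation of Section
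\ref{sec:pt}, and the uniqueness argument of Section \ref{sec:u} follow
\cite{OOP}. The pole estimate for the stable pairs vertex proven there turns out
to be unnecessary. Another construction of the dressing operator was given by
Takasaki \cite{T}.

That linear Hodge integrals give rational functions on the Lambert curve is
familiar from Hurwitz theory \cite{BM,EMS,Kaz}, as is formula \eqref{bergman}
below. Lemma \ref{lem:exact} is a weak form of the higher loop equations of
Bychkov, Dunin-Barkowski, Kazarian, and Shadrin \cite{BDKS}, and our proof uses
their method of trading powers of the mode number for derivatives. What we add
is the identification of $\Hr^{\GW}$ with a residue of the same differential,
and the interpolation argument of Section \ref{sec:proof}, which handles all
products of descendents at once.

\section{The Lambert curve}\label{sec:lambert}

\subsection{Summary}
We prove here an identity for linear Hodge integrals, Theorem \ref{thm:res}.
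Scalars lie in the field $\CC((\ep))((\xi))$. Statements about rationality and
residues in the variable $y$ refer to each coefficient of $\xi^j\ep^r$
separately.

\subsection{Notation}
Let $\Lambda=\CC[p_1,p_2,\ldots]$ be the ring of symmetric functions. Define
operators $\cE_m(\xi)$ on $\Lambda$ by
\begin{equation}\label{E}
\sum_{m\in\ZZ}Z^m\,\cE_{-m}(\xi)\,v
=\frac1{\vs(\xi)}\exp\Big(\sum_{n\geq1}\frac{\vs(n\xi)}{n}p_nZ^n\Big)\,
v\big(p_n+\vs(n\xi)Z^{-n}\big)\,.
\end{equation}
Under the boson/fermion correspondence, $\cE_{-m}(\xi)$ is the operator
\[
\sum_{k\in\ZZ+1/2}e^{\xi(k+m/2)}E_{k+m,k}+\frac{\delta_{m,0}}{\vs(\xi)}
\]
of \cite[Section 2.0]{OP1}, where the $E_{jk}$ are matrix units. Two standard
facts can be read off. First, the Schur function $\mathsf{s}_\lambda$ is an
eigenvector of $\cE_0(\xi)$ with eigenvalue
\begin{equation}\label{eigen}
e_\lambda(\xi)
=\frac1{\vs(\xi)}+\sum_{j\geq1}\big(e^{\xi(\lambda_j-j+\frac12)}-e^{\xi(-j+\frac12)}\big)
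=\frac1{\vs(\xi)}+\vs(\xi)\sum_{\square\in\lambda}e^{\xi c(\square)}\,,
\end{equation}
where $c(\square)$ is the content. Second, the coefficient $\cF_2$ of $\xi^2$ in
$\cE_0(\xi)$ satisfies
\begin{equation}\label{conj}
e^{\ep\cF_2}\,\cE_{-m}(\xi)=\cE_{-m}(\xi+\ep m)\,e^{\ep\cF_2}\,.
\end{equation}

Let $\cD=\CC[\sigma_0,\sigma_1,\ldots]$. Linear Hodge integrals define a linear
map $\Vs:\cD\to\CC[[\ep]]$ by the generating series
\[
\Vs\big(e^{\sum a_k\sigma_k}\big)=\exp\sum_{\substack{n\geq1\\2g-2+n>0}}
\frac{\ep^{2g-2+n}}{n!}\int_{\overline M_{g,n}}
(1-\lambda_1+\cdots\pm\lambda_g)\prod_{j=1}^n\sum_ka_k\psi_j^k\,.
\]
Only finitely many monomials contribute to each power of $\ep$. Hence $\Vs$ can
be applied to any formal power series in the $\sigma_k$.

We next include the unstable cases $(g,n)=(0,1)$ and $(0,2)$ with their usual
values. Define a linear map $\V:\cD\otimes\Lambda\to\CC((\ep))$ by
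\begin{equation}\label{wick}
\V(e^L)=e^{\V_1(L)+\frac12\V_2(L,L)}\;\Vs\big(e^{\overline L}\big)\,,
\end{equation}
where $L$ is a linear combination of the $\sigma_k$ and $p_m$ with formal
coefficients. The linear maps $L\mapsto\overline L$ and $\V_1$ and the symmetric
bilinear form $\V_2$ are given by
\begin{gather*}
\overline\sigma_k=\sigma_k\,,\qquad
\overline p_m=\frac{m^m}{m!}\sum_{k\geq0}m^{k+1}\sigma_k\,,\qquad
\V_1(\sigma_k)=0\,,\qquad \V_1(p_m)=\frac{m^{m-1}}{\ep\,m!}\,,\\
\V_2(\sigma_j,\sigma_k)=0\,,\qquad
\V_2(\sigma_k,p_m)=\frac{m^m}{m!}(-m)^{-k}\,,\qquad
\V_2(p_m,p_n)=\frac{m^m}{m!}\frac{n^n}{n!}\frac{mn}{m+n}\,.
\end{gather*}
The ELSV formula \cite{ELSV}, in the form of \cite[Section 2.1]{OP1}, states
\begin{equation}\label{elsv}
\V(v)=\big(e^{\ep\cF_2}v\big)\big|_{p_n=\delta_{n,1}/\ep}\,,\qquad v\in\Lambda\,.
\end{equation}

\subsection{The residue identity}
Let
\[
Y=ye^{-y}\,,\qquad \partial=Y\frac{d}{dY}=\frac{y}{1-y}\frac{d}{dy}\,,\qquad
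w=e^{\xi\partial}y\,,\qquad W=we^{-w}=e^\xi\,Y\,.
\]
For a function or Laurent series $f$ of $y$, we write
$\Delta f=f(w)-f(y)=(e^{\xi\partial}-1)f$. The differential
\[
\kappa=\frac{\sqrt{dy\,dw}}{w-y}=\frac{\sqrt{dw/dy}}{w-y}\,dy
\]
is rational, with poles only at $y=0,1,\infty$.

As in \eqref{getzler}, define generators $b_1,b_2,\ldots$ of $\cD$ by
\begin{equation}\label{b}
\sum_{k\geq0}z^k\sigma_k=\sum_{n\geq1}\frac{z^{n-1}}{(1+z)_n}\,b_n\,,
\end{equation}
and let
\[
A=\sum_{m\geq1}\frac{p_m}{m}Y^m\,,\qquad
B=-\sum_{n\geq1}\frac{b_n}{n}y^{-n}\,,\qquad
G=\frac1\ep\Big(y-\frac{y^2}{2}\Big)\,.
\]
We consider two vertex operators, acting on $v\in\Lambda$ and $\Phi\in\cD$:
\[
\Gamma_0\,v=\frac{\sqrt{dY\,dW}}{W-Y}\,e^{\Delta A}\,v\big(p_m-\Delta Y^{-m}\big)\,,
\qquad
\Gamma_\infty\Phi=\kappa\,e^{\Delta G+\Delta B}\,\Phi\big(b_n+\Delta y^n\big)\,.
\]
Each coefficient in $\xi$ is a formal Laurent differential, at $y=0$ for
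$\Gamma_0$ and at $y=\infty$ for $\Gamma_\infty$. Setting $Z=e^{\xi/2}Y$ in
\eqref{E} gives
\begin{equation}\label{modes}
\Gamma_0=\sum_{m\in\ZZ}e^{m\xi/2}\,\cE_{-m}(\xi)\,Y^m\frac{dY}{Y}\,,
\qquad\text{so}\qquad \Res_{y=0}\Gamma_0=\cE_0(\xi)\,.
\end{equation}

\begin{theorem}\label{thm:res}
For all $\Phi\in\cD$ and $v\in\Lambda$,
\[
\V\big(\Phi\cdot\cE_0(\xi)v\big)
+\V\big((\Res_{y=\infty}\Gamma_\infty\Phi)\cdot v\big)=0\,.
\]
\end{theorem}

\subsection{A rational differential}
To each linear form $L$ we attach a Laurent polynomial $f_L$, depending linearly
on $L$:
\[
f_{b_n}=y^n\,,\qquad f_{p_m}=-\sum_{j=0}^m\frac{m^j}{j!}\,y^{j-m}\,.
\]
Thus $-f_{p_m}$ is the part of $Y^{-m}$ with non-positive powers of $y$. Let
\[
R=\sum_{k\geq0}\sigma_k\,\partial^{k+1}y\,.
\]
The functions $\partial^{k+1}y$ are rational, with poles only at $y=1$.

\begin{lemma}\label{lem:table}
The following identities hold.
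\begin{enumerate}
\item[(i)] $\V_1(A)=G$ and
$\dfrac{\sqrt{dY\,dW}}{W-Y}\,e^{\frac12\V_2(\Delta A,\Delta A)}=\kappa$.
\item[(ii)] $\V_2(b_n,A)=f_{b_n}$, \ $\V_2(p_m,A)=f_{p_m}+Y^{-m}$, \ and \
$\V_2(p_m,B)=f_{p_m}+m^m/m!$.
\item[(iii)] The expansion of $R$ is $\overline A$ at $y=0$ and $B-\sigma_0$ at
$y=\infty$.
\item[(iv)] $\overline L=-\Res_{y=1}R\,df_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lagrange's series $y=\sum_{m\geq1}\frac{m^{m-1}}{m!}Y^m$.

(i) Both $\V_1(A)$ and $G$ vanish at $0$ and are sent by $\partial$ to $y/\ep$.
Similarly,
\begin{equation}\label{bergman}
\V_2\big(A(y_1),A(y_2)\big)=\log\frac{y_1-y_2}{Y_1-Y_2}-y_1-y_2\,,
\end{equation}
since both sides vanish at the origin and are sent by $\partial_1+\partial_2$ to
$\frac{y_1y_2}{(1-y_1)(1-y_2)}$. Therefore
\[
\tfrac12\V_2(\Delta A,\Delta A)
=\tfrac12\log\frac{dy}{dY}+\tfrac12\log\frac{dw}{dW}-\log\frac{w-y}{W-Y}\,.
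\]

(ii) The equation $(\partial+z)h=\partial y$ has a unique power series solution
which vanishes at $y=0$. Solving in the coordinates $y$ and $Y$, we find
\begin{equation}\label{h}
h(z)=\sum_{n\geq1}\frac{z^{n-1}}{(1+z)_n}\,y^n
=\sum_{m\geq1}\frac{m^m}{m!}\,\frac{Y^m}{m+z}\,.
\end{equation}
The last sum is $\sum_kz^k\,\V_2(\sigma_k,A)$, so $\V_2(b_n,A)=y^n$ by
\eqref{b}. Setting $z=m$ instead gives
\[
\V_2(p_m,A)=\frac{m^{m+1}}{m!}\,h(m)=\sum_{n\geq1}\frac{m^{m+n}}{(m+n)!}\,y^n
=f_{p_m}+Y^{-m}\,.
\]
The first identity also gives
$\V_2(b_n,p_m)=-\Res_0y^n\,d(Y^{-m})=\Res_0Y^{-m}\,d(y^n)$. This is $n$ times
the coefficient of $y^{-n}$ in $Y^{-m}$, which proves the third identity.

(iii) The claim at $0$ follows from Lagrange's series. By \eqref{b} and
\eqref{h}, we have $h(z)=\sum_jz^jf_{\sigma_j}$. The polynomials $f_{\sigma_j}$
therefore satisfy $f_{\sigma_0}=y$ and
$\partial f_{\sigma_j}=-f_{\sigma_{j-1}}$ for $j\geq 1$. Let
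$r_{k,j}=\Res_\infty(\partial^{k+1}y)\,df_{\sigma_j}$. For $j\geq1$, integration
by parts gives
\[
r_{k,j}=\Res_\infty(\partial^ky)\,df_{\sigma_{j-1}}\,,
\]
which equals $r_{k-1,j-1}$ if $k\geq1$ and vanishes if $k=0$. Moreover,
$r_{k,0}=\delta_{k,0}$, since $\partial y=-1-y^{-1}-\cdots$ and
$\partial^{k+1}y=O(y^{-2})$ for $k\geq1$. So $r_{k,j}=\delta_{k,j}$, and by
linearity
\begin{equation}\label{dual}
\Res_\infty R\,d(y^n)=b_n\,.
\end{equation}
Together with $R(\infty)=-\sigma_0$, this is the claim at $\infty$.

(iv) For $L=b_n$, the form $R\,df_L$ is regular at $0$, and we apply the residue
theorem to \eqref{dual}. For $L=p_m$, it is regular at $\infty$, so
$-\Res_1R\,df_L=\Res_0R\,df_L=-\Res_0\overline A\,d(Y^{-m})=\overline p_m$.
\end{proof}

For a Laurent polynomial $f$, define
\[
\Omega(f)=\kappa\;e^{\Delta G+\Delta f}\;
\Vs\Big(\exp\big(\Delta R-\Res_{y=1}R\,df\big)\Big)\,.
\]
Since $\Delta=O(\xi)$, each coefficient of $\xi^j\ep^r$ is a finite sum. It is a
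rational differential with poles only at $0$, $1$, and $\infty$.

\begin{lemma}\label{lem:expand}
The differential $e^{\V_1(L)+\frac12\V_2(L,L)}\,\Omega(f_L)$ has the expansion
$\V(\Gamma_0e^L)$ at $y=0$ and the expansion $\V(\Gamma_\infty e^L)$ at
$y=\infty$.
\end{lemma}

\begin{proof}
For $L=\sum x_nb_n+\sum z_mp_m$, we have
\[
\Gamma_0e^L=\frac{\sqrt{dY\,dW}}{W-Y}\,e^{-\sum z_m\Delta Y^{-m}}\,e^{L+\Delta A}\,,
\qquad
\Gamma_\infty e^L=\kappa\,e^{\Delta G+\sum x_n\Delta y^n}\,e^{L+\Delta B}\,.
\]
Apply \eqref{wick} to $L+\Delta A$ and $L+\Delta B$, and use Lemma
\ref{lem:table}. Part (i) supplies the factor $\kappa\,e^{\Delta G}$ at $0$,
while $\V_1(\Delta B)=\V_2(\Delta B,\Delta B)=0$. By (ii), the cross terms are
\[
\V_2(L,\Delta A)-\sum z_m\Delta Y^{-m}\;=\;\Delta f_L\;=\;
\V_2(L,\Delta B)+\sum x_n\Delta y^n\,.
\]
By (iii) and (iv), the argument of $\Vs$ is in both cases the expansion of
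$\exp(\Delta R-\Res_1R\,df_L)$.
\end{proof}

\subsection{The residue at the ramification point}

\begin{lemma}\label{lem:exact}
For $v\in\Lambda$, the series $\V(\Gamma_0v)$ is the expansion at $y=0$ of a
rational differential with zero residue at $y=1$.
\end{lemma}

\begin{proof}
Let $v'=e^{\ep\cF_2}v$ and $\eta=\xi+\ep m$. By \eqref{elsv} and \eqref{conj},
$\V(\cE_{-m}(\xi)v)$ is the value of $\cE_{-m}(\eta)v'$ at
$p_n=\delta_{n,1}/\ep$. We compute it from \eqref{E}, renaming $Z$ as $y$. Since
$y^{-m}e^{\eta y/\ep}=Y^{-m}e^{\xi y/\ep}$, the result is
\begin{gather*}
\V\big(\cE_{-m}(\xi)v\big)
=\Res_0\,Y^{-m}e^{\xi y/\ep}\,N(\eta,y)\,\frac{dy}{y}\,,\\
N(\eta,y)=\frac{e^{(\vs(\eta)-\eta)y/\ep}}{\vs(\eta)}\;
v'\Big(\frac{\delta_{n,1}}{\ep}+\vs(n\eta)y^{-n}\Big)\,.
\end{gather*}
As $\vs(\eta)-\eta=O(\eta^3)$, the series $N$ has only finitely many terms
$\eta^a\ep^b$ with $a+b$ below any given bound, and their coefficients are
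Laurent polynomials in $y$. The polar part of $N$ in $\eta$ is $\V(v)/\eta$. To
treat it, we use $\Res_0d(Y^{-m}e^{\xi y/\ep})=0$ and $dy=dy/y-dY/Y$, which give
\[
\frac1\eta\,\Res_0\,Y^{-m}e^{\xi y/\ep}\,\frac{dy}{y}
=\frac1\xi\,\Res_0\,Y^{-m}e^{\xi y/\ep}\,\frac{dY}{Y}\,.
\]
Hence each coefficient of $\xi^j\ep^r$ in $e^{m\xi/2}\,\V(\cE_{-m}(\xi)v)$ is a
finite sum
\[
\sum_{a\geq0}m^a\,\Res_0\,Y^{-m}\omega_a\,,\qquad
\omega_a\in\CC[y,y^{-1}]\,dy\,,
\]
with the forms $\omega_a$ independent of $m\in\ZZ$.

Write $\omega_a=\varphi_a\,dY/Y$. The function $\varphi_a$ is rational in $y$,
and $\Res_0Y^{-m}\omega_a$ is its coefficient of $Y^m$. By \eqref{modes}, the
corresponding coefficient of $\V(\Gamma_0v)$ is
\[
\sum_{a\geq0}(\partial^a\varphi_a)\,\frac{dY}{Y}
=\omega_0+d\Big(\sum_{a\geq1}\partial^{a-1}\varphi_a\Big)\,.
\]
The first term is regular at $y=1$, and the second is exact.
\end{proof}

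\subsection{Proof of Theorem \ref{thm:res}}\label{sec:proof}
Let $\rho(f)$ be the coefficient of $\xi^j\ep^r$ in $\Res_{y=1}\Omega(f)$. By
the definition of $\Omega$, it is a polynomial in finitely many derivatives
\[
f'(1),\ f''(1),\ \ldots,\ f^{(M)}(1)\,.
\]
By Lemmas \ref{lem:expand} and \ref{lem:exact}, we have $\rho(f_L)=0$ whenever
$L$ is a linear combination of the $p_m$. The functions $f_{p_m}$ span
$\CC[y^{-1}]$ modulo constants, so $\rho$ vanishes on $\CC[y^{-1}]$. But the
first $M$ derivatives at $1$ of a polynomial in $y^{-1}$ can be prescribed
arbitrarily. Hence $\rho$ vanishes identically.

The residues of $\Omega(f)$ at $0$ and $\infty$ therefore sum to zero for every
$f$. By Lemma \ref{lem:expand},
\[
\V(\Res_0\Gamma_0\,e^L)+\V(\Res_\infty\Gamma_\infty\,e^L)=0
\]
for all $L$. The theorem follows by taking coefficients and using
\eqref{modes}. \qed

\section{1-leg correspondence}\label{sec:oneleg}

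\subsection{Background}
Let $\vec\mu=(\emptyset,\emptyset,\mu)$, where $\mu$ has size $d$ and length
$\ell$. The capped vertex $\langle\,\cdot\,|\,\mu\rangle$ is then the series of
$\CC^2\times\PP^1$ relative to the fiber over $\infty$. Let
$p_\mu=\prod p_{\mu_j}$ and $\zz(\mu)=|\mathrm{Aut}(\mu)|\prod\mu_j$. We
specialize the weights to
\[
(s_1,s_2,s_3)=(s,-s,t)\,,\qquad\text{so}\qquad
c_1=t\,,\quad c_2=-s^2\,,\quad c_3=c_1c_2\,,
\]
and take $\theta=1/s$. The variables of Section \ref{sec:lambert} are matched by
\begin{equation}\label{dict}
\ep=-\frac{ius}{t}\,,\qquad \xi=-sx\,,\qquad
\tau_k=-\frac{s^2t^k}{\ep}\,\sigma_k\,,\qquad
\fa_n=s\Big(\frac{t}{iu}\Big)^nb_n\,.
\end{equation}
The last two substitutions are equivalent by \eqref{getzler} and \eqref{b}.

\subsection{$\GW$ in terms of Hodge integrals}

\begin{proposition}\label{prop:gw}
For every polynomial $\Phi$ in the $\tau_k$,
\[
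(-iu)^{d+\ell}\,\big\langle\Phi(\pt)\,\big|\,\mu\big\rangle^{\GW}
=\frac{\ep^d}{s^{d+\ell}\,\zz(\mu)}\;\V\big(\Phi\cdot e^{-\ep\cF_2}p_\mu\big)\,.
\]
\end{proposition}

\begin{proof}
At $t=1$, the localization formula for $\PP^1$ relative to $\infty$ reads
\[
\sum_g\ep^{2g-2+n+\ell}
\Big\langle\prod_{j=1}^n\tau_{k_j}([0])\,\Big|\,\mu\Big\rangle^{\PP^1}_g
=\frac1{\zz(\mu)}\,\V\Big(\prod_{j=1}^n\sigma_{k_j}\cdot e^{-\ep\cF_2}p_\mu\Big)\,;
\]
see \cite{GV} and \cite[Sections 2 and 3]{OP2}. Here $\V$ is the vertex term
over $0$, with $p_m$ standing for an edge of degree $m$, and $e^{-\ep\cF_2}$ is
the matrix of rubber integrals over $\infty$. For general $t$, the invariant on
the left is homogeneous of degree $\sum k_j-(2g-2+d+\ell)$.

By Mumford's relation, the factor $\CC^2$ contributes $(-s^2)^{g-1}$, which turns
$u^{2g-2}$ into $(\ep t)^{2g-2}$. The class $\pt$ restricts to $-s^2[0]$. Using
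\eqref{dict}, we obtain
\[
\langle\Phi(\pt)\,|\,\mu\rangle^{\GW}
=t^{-d-\ell}\ep^{-\ell}\,\V(\Phi\cdot e^{-\ep\cF_2}p_\mu)/\zz(\mu)\,.
\]
Finally, $-iu=\ep t/s$.
\end{proof}

\subsection{$\PT$ in terms of symmetric functions}\label{sec:pt}
For variables $x_1,\ldots,x_l$, let
\[
\mathsf{E}=\prod_{j=1}^l\big(-\xi_j\,\cE_0(\xi_j)\big)\,,\qquad \xi_j=-sx_j\,.
\]

\begin{proposition}\label{prop:pt}
We have
\[
(-q)^{-d}\Big\langle\prod_{j=1}^l\Hr^{\PT}(x_j)(\pt)\,\Big|\,\mu\Big\rangle^{\PT}
=\frac1{s^{d+\ell}\,\zz(\mu)}\;(\mathsf{E}\,p_\mu)\big|_{p_n=\delta_{n,1}}\,.
\]
\end{proposition}

\begin{proof}
The moduli space of stable pairs is empty for $n<d$. For $n>d$, the coefficient
of $q^n$ is divisible by $s_1+s_2$; see \cite{MPT} and \cite[Section 4]{PPs}.
For $n=d$, the moduli space is $\mathsf{Hilb}_d(\CC^2)$.

Label the fixed ideals so that $\OO/I_\lambda$ has weights $-s\,c(\square)$. At
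$I_\lambda$, the tangent Euler class and the Nakajima class of $\mu$ restrict to
\[
(-s^2)^d\Big(\frac{d!}{\dim\lambda}\Big)^2\qquad\text{and}\qquad
s^{d-\ell}\,\frac{d!}{\dim\lambda}\,\frac{\chi^\lambda_\mu}{\zz(\mu)}\,,
\]
where $\chi^\lambda$ is the irreducible character of the symmetric group
\cite{LQW}. By the Koszul resolution, $\sum_kx^k\ch_k(\pt)$ restricts to
$-1-\vs(\xi)^2\sum_\square e^{\xi c(\square)}$. Hence, by \eqref{eigen},
\begin{equation}\label{restrict}
\Hr^{\PT}(x)(\pt)\big|_\lambda=-\xi\,e_\lambda(\xi)\,.
\end{equation}
For any polynomial $\Psi$ in the descendents of $\pt$, localization gives
\begin{equation}\label{ptloc}
(-q)^{-d}\,\langle\Psi\,|\,\mu\rangle^{\PT}=\frac1{s^{d+\ell}\,\zz(\mu)}
\sum_{|\lambda|=d}\frac{\dim\lambda}{d!}\,\chi^\lambda_\mu\;\Psi|_\lambda\,.
\end{equation}
To conclude, use $p_\mu=\sum\chi_\mu^\lambda\,\mathsf{s}_\lambda$ and
$\mathsf{s}_\lambda|_{p_n=\delta_{n,1}}=\dim\lambda/d!$.
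\end{proof}

\subsection{The 1-leg case}

\begin{theorem}\label{thm:one}
At the weights $(s,-s,t)$,
\[
(-iu)^{d+\ell}\,\big\langle\widehat\Hr_{\vec k}(\pt)\,\big|\,\mu\big\rangle^{\GW}
=(-q)^{-d}\Big\langle\prod_j\Hr^{\PT}_{k_j}(\pt)\,\Big|\,\mu\Big\rangle^{\PT}\,.
\]
\end{theorem}

\begin{proof}
Replace $(y,w)$ by $(-y,-w)$ in the definition of $\Hr^{\GW}(x)$. Equation
\eqref{curve} becomes $W=e^\xi Y$, the kernel $\sqrt{dy\,dw}/(y-w)$ is
$-\kappa$, and
\[
\theta\phi(-y)=-B-\sum_{n\geq1}\frac{b_{-n}}{n}\,y^n\,,\qquad\text{where}\quad
b_{-n}=\frac1{st}\Big(\frac t{iu}\Big)^n\fa_{-n}\,.
\]
For $\Phi\in\cD$, the rules \eqref{heis} and \eqref{hat} give
\[
\widehat{\Phi\,b_{-n}}=n\,\frac{\partial\Phi}{\partial b_n}
+\frac{\delta_{n,1}-\delta_{n,2}}{\ep}\,\Phi\,.
\]
So right multiplication by $\sum b_{-n}y^n/n$ acts as
$G+\sum y^n\,\partial/\partial b_n$, and
\[
\widehat{\Phi\,\Hr^{\GW}(x)}=\xi\,\Res_{y=\infty}\Gamma_\infty\Phi\,.
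\]
In particular, each coefficient in $x$ is again a polynomial in the $b_n$.

Let $\widehat\Hr$ be the image of $\Hr^{\GW}(x_1)\cdots\Hr^{\GW}(x_l)$ under the
hat map. We apply Theorem \ref{thm:res} $l$ times and then \eqref{elsv}. Since
$\mathsf{E}$ commutes with $\cF_2$ and preserves degrees,
\[
\V\big(\widehat\Hr\cdot e^{-\ep\cF_2}p_\mu\big)
=\V\big(\mathsf{E}\,e^{-\ep\cF_2}p_\mu\big)
=\ep^{-d}\,(\mathsf{E}\,p_\mu)\big|_{p_n=\delta_{n,1}}\,.
\]
Now compare Propositions \ref{prop:gw} and \ref{prop:pt}.
\end{proof}

\section{Uniqueness of the correspondence}\label{sec:uniq}

\subsection{The correspondence matrix}
By a \emph{rule} we mean a family of polynomials $\widetilde\K_{\vec k}$ in the
$\tau_j$, with coefficients in $\CC[c_1,c_2,c_3]((u))$, which is symmetric in
the entries of $\vec k$. A rule determines the insertions
\[
\K_{\vec k}(\gamma_1,\ldots,\gamma_l)
=\sum_P\prod_{S\in P}\widetilde\K_{\vec k_S}(\gamma_S)\,.
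\]
Since $\pt^2=c_3\,\pt$, the insertion with all $\gamma_j=\pt$ is the value on
$\pt$ of
\begin{equation}\label{K}
\K_{\vec k}=\sum_P\prod_{S\in P}c_3^{|S|-1}\,\widetilde\K_{\vec k_S}\,.
\end{equation}
Let $\langle\,\cdot\,\rangle'$ be the Gromov-Witten series with no collapsed
connected components. The \emph{size} of a monomial $\prod\tau_{n_j-1}$ is
$\sum n_j$. We quote the following from \cite[Theorems 2, 7, 8 and Section 7]{PP}.

\begin{theorem}[Pandharipande--Pixton]\label{thm:pp}
There is a rule, indexed by vectors of positive integers, with the following
properties for $-q=e^{iu}$.
\begin{enumerate}
\item[(a)] For every nonsingular projective toric 3-fold and all classes
$\gamma_j$,
\[
(-iu)^{d_\beta}\big\langle\K_{\vec k}(\gamma_1,\ldots,\gamma_l)\big\rangle'_\beta
=(-q)^{-d_\beta/2}\Big\langle\prod_j\ch_{k_j+1}(\gamma_j)\Big\rangle^{\PT}_\beta\,.
\]
\item[(b)] For every triple of partitions $\vec\mu$,
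\[
(-iu)^{|\vec\mu|+\ell(\vec\mu)}\big\langle\K_{\vec k}(\pt)\,\big|\,\vec\mu\,\big\rangle'
=(-q)^{-|\vec\mu|}\Big\langle\prod_j\ch_{k_j+1}(\pt)\,\Big|\,\vec\mu\,\Big\rangle^{\PT}\,.
\]
\item[(c)] $\K_{\vec k}=\prod_j(iu)^{1-k_j}\tau_{k_j-1}+\text{terms of smaller size}$.
\end{enumerate}
\end{theorem}

The rule of \cite{PP} has no constant terms, so (a) and (b) hold trivially in
curve class $0$. We convert the statement to our conventions.

\begin{lemma}\label{lem:convert}
There is a rule, indexed by vectors of non-negative integers, for which
{\rm(a)} and {\rm(b)} hold with $\Hr_k^{\PT}$ in place of $\ch_{k+1}$ and
$\langle\,\cdot\,\rangle^{\GW}$ in place of $\langle\,\cdot\,\rangle'$. It
satisfies {\rm(c)} when all $k_j$ are positive.
\end{lemma}

\begin{proof}
To include $\ch_0$ and $\ch_1$, set $\widetilde\K_{(-1)}=-1$, and set
$\widetilde\K_{\vec k}=0$ for all other vectors with an entry $-1$ or $0$.
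Taking $\CC[c_2]$-multilinear combinations then replaces $\ch_{k+1}$ by
$\Hr_k^{\PT}$.

Collapsed connected maps are parameterized by $\overline M_{g,n}\times X$ with
obstruction bundle $\mathbb{E}^\vee\otimes T_X$, where $\mathbb{E}$ is the Hodge
bundle. Their contribution to $\tau_{j_1}(\alpha_1)\cdots\tau_{j_n}(\alpha_n)$,
summed over $g$, is therefore $\int_XC_{\vec\jmath}\;\alpha_1\cdots\alpha_n$ for
a universal $C_{\vec\jmath}\in\CC[c_1,c_2,c_3]((u))$. By inclusion-exclusion,
$\langle\,\cdot\,\rangle'$ is obtained from $\langle\,\cdot\,\rangle^{\GW}$ by
summing over all ways to remove disjoint groups of insertions, with the factor
$-\int_XC_{\vec\jmath}\,\prod\alpha$ for each group.

After this substitution, the left side of (a) is a finite sum over bipartite
graphs. A white vertex is a block $S$ with a monomial of
$\widetilde\K_{\vec k_S}$, a black vertex is a removed group, and an edge is a
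factor $\tau$ which belongs to both. Each vertex imposes a small diagonal, and
the self-intersection of the diagonal is $c_3$. So a connected graph with first
Betti number $h$ and unremoved factors $\tau_{j_1},\ldots,\tau_{j_r}$
contributes
\[
(C\,c_3^h\,\tau_{j_1}\cdots\tau_{j_r})(\gamma_{S'})\,,
\]
where $C$ is the product of the coefficients at its vertices and $S'$ is the
union of its blocks. The sum of the expressions
$C\,c_3^h\,\tau_{j_1}\cdots\tau_{j_r}$ over the connected graphs with given $S'$
defines the new rule. The same calculation applies equivariantly to (b). Both
modifications add only terms of smaller size, so (c) is preserved.
\end{proof}

From now on, $\widetilde\K$ and $\K$ refer to the rule of Lemma
\ref{lem:convert}.

\subsection{Uniqueness}\label{sec:u}

\begin{proposition}\label{prop:uniq}
We have $\widehat\Hr_{\vec k}=\K_{\vec k}|_{c_3=c_1c_2}$ and
$\widetilde\Hr_{\vec k}=\widetilde\K_{\vec k}|_{c_3=c_1c_2}$. In particular, both
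are polynomial in $c_1$ and $c_2$.
\end{proposition}

\begin{proof}
The weights $(s,-s,t)$ identify $\CC[c_1,c_2,c_3]/(c_3-c_1c_2)$ with
$\CC[t,s^2]$. We may therefore work at these weights, over the field
$\CC(s,t)((u))$. By (c), the $\K_\nu$ indexed by partitions $\nu$, with
$\K_\emptyset=1$, form a basis of the polynomials in the $\tau_j$. Write
\[
\widehat\Hr_{\vec k}-\K_{\vec k}=\sum_\nu a_\nu\K_\nu\,,\qquad
\Psi=\sum_\nu a_\nu\prod_j\Hr^{\PT}_{\nu_j}(\pt)\,.
\]
By (b) and Theorem \ref{thm:one}, $\langle\Psi\,|\,\mu\rangle^{\PT}=0$ for all
$\mu$. The character table is invertible, so \eqref{ptloc} gives
$\Psi|_\lambda=0$ for all $\lambda$.

Consider the partitions $\lambda$ with at most $N$ parts. By \eqref{eigen} and
\eqref{restrict}, the function $\Hr_n^{\PT}(\pt)|_\lambda$ is a nonzero multiple
of the power sum $\sum_{j=1}^N(\lambda_j-j+\frac12)^n$, plus a constant. These
partitions are Zariski dense in affine $N$-space, and the first $N$ power sums
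are algebraically independent. Taking $N$ large shows that all $a_\nu$ vanish.

The second claim follows from the first, since the M\"obius inversion of
\eqref{K} at $c_3=c_1c_2$ is \eqref{cumulant}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
If $\mu_3=\emptyset$, the edges of a torus fixed stable map cover only the first
two axes, whose normal bundles are trivial. In the localization formula
\cite{GV}, the denominators are then products of the weights $s_1,s_2,s_3$ and of
the weights $s_1/a+s_2/b$, with $a,b>0$, which smooth a node between two edges.
Hence every series $\langle\Phi(\pt)\,|\,\vec\mu\,\rangle^{\GW}$ is regular along
$s_1+s_3=0$ and along $s_2+s_3=0$.

By (b), the right side of Theorem \ref{thm:two} equals the left side with
$\K_{\vec k}$ in place of $\widehat\Hr_{\vec k}$. In particular, it is regular
along both hyperplanes. By Proposition \ref{prop:uniq}, the difference
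$\K_{\vec k}-\widehat\Hr_{\vec k}$ is divisible by $c_1c_2-c_3$, which vanishes
on both. \qed

\subsection{Proof of Theorem \ref{thm:main}}
The class $c_1c_2-c_3\in H^6(X)$ annihilates $H^{\geq2}(X)$. By Proposition
\ref{prop:uniq}, we therefore have
$\widetilde\Hr_{\vec k_S}(\gamma_S)=\widetilde\K_{\vec k_S}(\gamma_S)$ for every
block $S$. The correspondence now follows from property (a) in Lemma
\ref{lem:convert}.

For the last assertion, the push-forward of a class of $H^{\geq2}(X)$ to $X^r$
has degree at least $6(r-1)+2$, so all of its K\"unneth factors have positive
degree. The virtual class of collapsed maps of genus at least 2 is divisible by
$c_3-c_1c_2$ \cite[Section 2]{GeP}, and is annihilated by any such factor. \qed

\subsection{Examples}\label{sec:ex}
The following values are not used in the proofs, but they check the
normalizations. Expanding the residue gives
\[
\widehat\Hr_1=\fa_1=\tau_0\,,\qquad
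\widehat\Hr_2=\frac{\fa_2}{2}\,,\qquad
\widehat\Hr_3=\frac{\fa_3}{6}+\frac{c_1^2c_2}{24u^2}\,,\qquad
\widetilde\Hr_{(1,1,1)}=-\frac1{u^2}\,.
\]
The first three expressions in the $\fa_n$ agree with \cite[Section 3.7]{OOP}.
Up to terms of higher degree in the Chern classes, and with $\fa_0=0$,
\[
\widetilde\Hr_{k+1}=\frac{\fa_{k+1}}{(k+1)!}
+\frac{c_1}{2iu\,k!}\sum_{\substack{a+b=k-1\\a,b>0}}\fa_a\fa_b+\cdots\,,\qquad
\widetilde\Hr_{(k+1,m+1)}=-\frac{\fa_{k+m}}{iu\,k!\,m!}+\cdots\,,
\]
in agreement with the formulas of \cite{MOOP}.

For $\gamma\in H^2(X)$, the insertion $\Hr_1^{\PT}(\gamma)$ is the scalar
$\int_\beta\gamma-\frac1{24}\int_Xc_2\gamma$. In the absence of other
insertions, $\tau_0(\gamma)$ gives exactly this factor, the second term coming
from a collapsed elliptic component. So the constant $c_2/24$ cannot be added to
\eqref{getzler}. For three divisors, a collapsed rational component contributes
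$u^{-2}\int_X\gamma_1\gamma_2\gamma_3$. It is cancelled by
$\widetilde\Hr_{(1,1,1)}(\gamma_1\gamma_2\gamma_3)$, provided the empty monomial
is evaluated as $\int_X$.

Finally, take $\mu=\emptyset$ and $\vec k=(3)$ in Theorem \ref{thm:one}. The
stable pairs side is $-\frac7{5760}s^4$. On the Gromov-Witten side,
\[
\widehat\Hr_3=-\frac{2\tau_2+3t\,\tau_1+t^2\tau_0}{2u^2}-\frac{s^2t^2}{24u^2}\,.
\]
The collapsed maps of genus 1 cancel the constant term. Those of genus 2 give
\[
-s^4\int_{\overline M_{2,1}}\psi^2\lambda_2=-\frac7{5760}\,s^4\,,
\]
so they cannot be omitted in the equivariant theory.

\end{document}
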